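\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\mypar}[1]{\noindent{\sffamily\bfseries #1.}~}
\newcommand{\eps}{\epsilon}
\newcommand{\height}{\operatorname{height}}

\title{A Simpler Dynamic Algorithm for Densest Subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bera, Bhattacharya, Choudhari and Ghosh showed how to maintain a $(1+\delta)$-approximate densest subhypergraph of a weighted hypergraph under hyperedge insertions and deletions. With $n$ vertices, at most $m$ hyperedges and rank $r$, their worst-case update time is $O(r^2\delta^{-7}\log^3 n\log^2 m)$. Their proof combines a sampling reduction with a data structure for unweighted hypergraphs of arbitrary density.

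We give a short, self-contained proof that needs no such data structure. One rounding formula, with one random number per hyperedge, reduces the problem to measuring densities up to $O(\delta^{-2}\log n)$. In this range an elementary local search is fast enough. The update time improves to $O(r^2\delta^{-6}\log^3 n)$, preprocessing takes constant time, and no bound on the weights is needed in advance.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a hypergraph with positive edge weights. The \emph{density} $\rho_G(U)$ of a nonempty set $U\subseteq V$ is the total weight of the hyperedges contained in $U$, divided by $|U|$. The weighted densest subhypergraph (WDSH) problem asks for a set of maximum density. In the \emph{dynamic} problem, hyperedges are inserted and deleted one at a time, and a near-optimal set and its approximate density must be available after each update.

Suppose that $G$ has $n$ vertices and never more than $m$ hyperedges, each with at most $r$ vertices. We prove the following.

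\begin{theorem}[Informal]\label{thm:informal}
For every $0<\delta<1$, a randomized algorithm maintains a $(1+\delta)$-approximation for dynamic WDSH in $O(r^2\delta^{-6}\log^3 n)$ worst-case time per update.
\end{theorem}

The formal version, Theorem~\ref{thm:main}, implies the main theorem of Bera et al.~\cite[Theorem~3.5]{BBCG22}. That theorem has update time $O(r^2\delta^{-7}\log^3 n\log^2 m)$ and preprocessing time $O(w_{\max}\delta^{-2}\log m\log w_{\max})$, where $w_{\max}$ is the largest weight. It reports the density in time $O(\log\delta^{-1}+\log\log m)$ and a set of size $\beta$ in time $O(\beta+\log n)$. We meet all four bounds.

\subsection{Perspective}

\mypar{Previous work}Hu, Wu and Chan~\cite{HWC17} gave a fully dynamic $(1+\delta)r^2$-approximation for unweighted hypergraphs. For unweighted graphs, Sawlani and Wang~\cite{SW20} reached $1+\delta$ in polylogarithmic worst-case time. They started from the orientations of Kopelowitz, Krauthgamer, Porat and Solomon~\cite{KKPS14}, in which each edge is assigned to an endpoint whose load exceeds that of the other endpoint by at most one. Such orientations are easy to maintain, but at a cost that grows with the density. To remove that dependence, \cite{SW20} allow a larger slack, let vertices act on outdated loads that are refreshed in round-robin order, and switch between copies built for different guesses of the density.

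Bera et al.~\cite{BBCG22} extend this machinery to hypergraphs. They then handle weights through binomial sampling and a second family of guesses. Chekuri and Quanrud~\cite{CQ22} give a faster unweighted structure based on multiplicative slack and labelled arcs; see also~\cite{CCH24}. For weights they refer to the reduction of~\cite{BBCG22}. Two recent algorithms have guarantees of a different kind. The bounds of~\cite{DDGW26} are amortized and concern unweighted graphs, and those of~\cite{CMZ26} depend on the size of the region that an update searches.

The work closest to ours in method is that of Ghaffari and Koo~\cite{GK25}, who estimate the density of an unweighted graph in the parallel batch-dynamic model. They truncate the loads of a slack-one orientation and run it on samples taken at geometrically spaced rates. We follow this plan of truncating and sampling. The repair chains and the level-set argument in Section~\ref{sec:unweighted} are adapted from~\cite{KKPS14,SW20}, and pending edges already occur in~\cite{SW20,BBCG22}. Our concentration argument is the usual one for density sampling~\cite{MTVV15,MPP15,EHW16}, applied to randomized rounding~\cite{RT87}.

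\mypar{Significance of our result}Our contribution is the weight reduction of Section~\ref{sec:reduction}, and the observation that it lets these elementary tools prove the full theorem for weighted hypergraphs. The hardest component of the proofs in~\cite{BBCG22,CQ22} is a structure that remains fast in the worst case when loads are large. We never build one. Our loads are logarithmic and known exactly, so the invariant is a single inequality whose proof does not refer to earlier updates. The table lists what is saved.

\begin{center}
\begin{tabular}{ll}
\toprule
In \cite{BBCG22} & Here\\
\midrule
large slack, outdated loads, round-robin refreshing & slack one, exact loads\\
two nested families of density guesses & one family\\
binomial samplers, weight classes, edge duplication & formula \eqref{eq:round}\\
knowing or guessing $w_{\max}$ & not needed\\
a cited sparsification theorem & a Chernoff bound at three scales\\
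\bottomrule
\end{tabular}
\end{center}

We do not reprove the auxiliary deterministic result of~\cite{BBCG22} for unweighted hypergraphs of arbitrary density, since the main theorem does not require it.

\subsection{An Overview of Our Techniques}

Fix a cap $D=\Theta(\delta^{-2}\log n)$. The proof has two steps.

{\bf Step I: Rounding at every scale.} For each integer $i$, divide the weights by $2^i$ and round them randomly to integer multiplicities. An edge is omitted from the scales where it is too heavy, and it rounds to zero where it is too light. It therefore has only $O(rD)$ copies over all scales together. We answer queries from the coarsest scale whose density is a constant fraction of $D$. At that scale the rounding error is $O(\delta D)$ for every vertex set.

{\bf Step II: Measuring density up to the cap.} At each scale, every copy is assigned to one of its vertices whose load is within one of the smallest. No vertex accepts more than $D$ copies, and a copy whose vertices are all full waits. An update is repaired along one chain on which the loads are strictly monotone, so the chain has length $O(D)$. The maximum load estimates the density, and a level set of the loads attains the estimate.

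\section{Preliminaries and Notations}

We call hyperedges simply \emph{edges}. Write $E[U]$ for the edges contained in $U$, and $\rho^*(G):=\max_{U\neq\emptyset}\rho_G(U)$. In an unweighted multi-hypergraph, every copy of an edge has weight one. We abbreviate the unweighted problem as UDSH.

The input starts without edges. The parameters $n\ge2$, $r\le n$, $m$ and $\delta$ are given. As in~\cite{BBCG22}, edges are distinct nonempty sets and weights are positive integers. There are at most $n^r$ possible edges, so we may take $m$ to be a power of two with $\log m=O(r\log n)$. Arithmetic on weights, including floors and logarithms, has unit cost, as does drawing a random $\log_2 m$-bit integer.

An algorithm maintains a \emph{$(1+\delta)$-approximation} if a \emph{max-density query} returns a number in $[\rho^*(G)/(1+\delta),\rho^*(G)]$ and a \emph{densest-subset query} returns a set whose density lies in this interval. As in~\cite{BBCG22}, the update sequence is independent of the algorithm's random choices, and the guarantee holds with high probability (whp). We fix any constant $c\ge1$ and require the answers at each point in time to be correct with probability at least $1-n^{-c}$. A union bound then covers polynomially many queries.

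Apart from balanced search trees, we use only the following standard result.

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $Y$ is a sum of independent indicator variables, $\mathbb E[Y]\le\mu$ and $0<\gamma\le1$, then $\Pr\bigl[\,|Y-\mathbb E[Y]|\ge\gamma\mu\,\bigr]\le2\exp(-\gamma^2\mu/3)$.
\end{fact}

Throughout, we set
\[
\eps:=\delta/40,\qquad D:=\bigl\lceil 12(c+5)\,\eps^{-2}\ln n\bigr\rceil .
\]

\section{Reduction to the Capped Unweighted Case}\label{sec:reduction}

\subsection{Weight Rounding}

When an edge $e$ is inserted, draw $\theta_e$ uniformly from $\{0,\frac1m,\dots,\frac{m-1}m\}$, independently of all other draws. For each \emph{scale} $i\in\mathbb Z$, let $H_i$ be the unweighted multi-hypergraph on $V$ in which the number of copies of $e$ is
\begin{equation}\label{eq:round}
x_i(e):=\begin{cases}
\lfloor 2^{-i}w_e+\theta_e\rfloor&\text{if }2^{-i}w_e\le rD,\\
0&\text{otherwise.}
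\end{cases}
\end{equation}
Negative scales are allowed, and the same $\theta_e$ is used at every scale. The first lemma bounds the work that one edge creates.

\begin{lemma}\label{lem:copies}
An edge occurs in at most $t:=1+\log_2(rDm)$ scales, and it has at most $2rD+t$ copies in total.
\end{lemma}
\begin{proof}
Since $\theta_e\le1-1/m$, we can have $x_i(e)>0$ only if $1/m\le2^{-i}w_e\le rD$. At most $t$ integers $i$ satisfy this. For each of them $x_i(e)\le2^{-i}w_e+1$, and the terms $2^{-i}w_e$ form a geometric series with sum at most $2rD$.
\end{proof}

The second lemma shows that rounding preserves densities near the scale that matches the optimum.

\begin{lemma}\label{lem:round}
Suppose that $E\ne\emptyset$, and let $k$ be the integer with $D/2<2^{-k}\rho^*(G)\le D$. Then:
\begin{enumerate}
\item[(i)] $H_k\supseteq H_{k+1}\supseteq H_{k+2}\supseteq\cdots$.
\item[(ii)] With probability at least $1-n^{-c}$, every $i\in\{k,k+1,k+2\}$ and every nonempty $U\subseteq V$ satisfy
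$|\rho_{H_i}(U)-2^{-i}\rho_G(U)|\le\eps D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex set of an edge $e$ has density at least $w_e/r$, so $w_e\le r\rho^*(G)\le2^krD$. Hence the first case of \eqref{eq:round} applies to every edge when $i\ge k$. That expression is non-increasing in $i$, which gives (i).

For (ii), fix $i\ge k$ and a set $U$ of size $s\ge1$. Put
\[
X:=\sum_{e\in E[U]}x_i(e),\qquad A:=\sum_{e\in E[U]}2^{-i}w_e\le Ds .
\]
For any $a\ge0$, the variable $\lfloor a+\theta_e\rfloor$ equals $\lfloor a\rfloor$ plus an indicator, and its mean is $\lfloor ma\rfloor/m\in(a-1/m,a]$. As there are at most $m$ edges, $|\mathbb E[X]-A|\le1\le\eps Ds/2$. Moreover, $X$ is a constant plus a sum of independent indicators whose total mean is at most $Ds$. Fact~\ref{fact:chernoff} with $\mu=Ds$ and $\gamma=\eps/2$ gives
\[
\Pr\bigl[\,|X-A|>\eps Ds\,\bigr]\le2\exp(-\eps^2Ds/12)\le2n^{-(c+5)s}.
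\]
There are three scales and at most $n^s$ sets of size $s$. So (ii) fails with probability at most $6\sum_{s\ge1}n^{-(c+4)s}\le12n^{-c-4}\le n^{-c}$.
\end{proof}

\subsection{Fully Dynamic Algorithm for WDSH using Capped UDSH}

At each scale we use the following structure, which is built in Section~\ref{sec:unweighted}. It measures densities only up to $D$, and only with additive error.

\begin{theorem}\label{thm:capped}
Let $H$ be a dynamic, initially empty, unweighted multi-hypergraph on $V$ with edges of size at most $r$. A deterministic data structure maintains a number $L$ and a nonempty set $U\subseteq V$ such that
\begin{equation}\label{eq:capped}
\min\{\rho^*(H),D\}\ \le\ L\ \le\ \rho_H(U)+2\eps D .
\end{equation}
It is created in $O(D)$ time and handles an insertion or deletion in $O(rD^2)$ worst-case time. It reports $L$ in $O(1)$ time and $U$ in $O(|U|)$ time.
\end{theorem}

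We keep one instance for each nonempty $H_i$, and denote its outputs by $L_i$ and $U_i$. Call such a scale \emph{dense} if $L_i\ge D/3$.

\mypar{Preprocessing}Create two empty balanced search trees, one for the nonempty scales and one for the dense scales. Create a third for the edges of $G$, each of which will store pointers to its copies.

\mypar{Update processing}To insert $e$, draw $\theta_e$ and add $x_i(e)$ copies of $e$ to $H_i$ for each $i$ with $1/m\le2^{-i}w_e\le rD$. To delete $e$, remove those copies. An instance is created when its first copy arrives and discarded when its last copy leaves. Then bring the trees up to date and record the largest dense scale $i^*$.

\mypar{Query processing}Answer a densest-subset query with $U_{i^*}$, and a max-density query with
\[
\lambda:=2^{i^*}(L_{i^*}-3\eps D).
\]
If no scale is dense, return an arbitrary single vertex and the value $0$. This is correct when $E=\emptyset$.

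\mypar{Correctness}Let $E\neq\emptyset$, write $\rho^*=\rho^*(G)$, and assume the event in Lemma~\ref{lem:round}(ii). That event covers all vertex sets at once, so it applies to the sets $U_i$ even though they depend on the random choices. Let $i\in\{k,k+1,k+2\}$. Both $\rho^*(H_i)$ and $D$ are at least $2^{-i}\rho^*-\eps D>0$, so \eqref{eq:capped} yields
\begin{equation}\label{eq:sandwich}
2^{-i}\rho^*-\eps D\ \le\ L_i\ \le\ 2^{-i}\rho_G(U_i)+3\eps D .
\end{equation}
In particular $L_k>D/2-\eps D>D/3$, and scale $k$ is dense. For a nonempty scale $i\ge k+2$, inequality \eqref{eq:capped} and the two parts of Lemma~\ref{lem:round} give
\[
L_i\le\rho^*(H_{k+2})+2\eps D\le D/4+3\eps D<D/3 .
\]
Thus $i^*\in\{k,k+1\}$, and \eqref{eq:sandwich} applies to $i^*$. Multiplying it by $2^{i^*}$ shows that
\[
\lambda\ \le\ \rho_G(U_{i^*})\ \le\ \rho^*\ \le\ \lambda+4\eps\,2^{i^*}D .
\]
Since $i^*$ is dense, $\lambda\ge2^{i^*}(1/3-3\eps)D\ge2^{i^*}D/4$. Therefore $\rho^*\le(1+16\eps)\lambda\le(1+\delta)\lambda$, and both answers are correct.

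\mypar{Runtime}By Lemma~\ref{lem:copies}, an update of $G$ inserts or deletes at most $2rD+t$ copies, at a cost of $O(rD^2)$ each. It performs $O(t)$ operations on trees that hold at most $mt$ scales, which takes $O(t^2)$ time. Looking up the edge by its sorted vertex list takes $O(r\log r+r\log m)=O(rt)$ time. Since $\log m=O(r\log n)$, we have $t=O(rD)$, and the total is $O(r^2D^3)$.\footnote{This is the only use of $\log m=O(r\log n)$. If parallel edges are allowed and $m$ is arbitrary, the same count gives $O(r^2D^3+rD^2\log m+\log^2m)$, which is still within the bound of~\cite{BBCG22}.} A query reads only the instance at scale $i^*$.

Subject to Theorem~\ref{thm:capped}, we have proved the main result.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Let $0<\delta<1$. For a weighted hypergraph with $n$ vertices, at most $m$ edges and rank at most $r$, a randomized fully dynamic algorithm maintains a $(1+\delta)$-approximate densest subhypergraph whp. An insertion or deletion takes $O(r^2\delta^{-6}\log^3n)$ time. A max-density query takes $O(1)$ time, a densest-subset query with output size $\beta$ takes $O(\beta)$ time, and preprocessing takes $O(1)$ time. All time bounds hold in the worst case, for every outcome of the random choices.
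\end{theorem}

\section{Fully Dynamic Algorithm for Capped UDSH}\label{sec:unweighted}

We now prove Theorem~\ref{thm:capped}. In this section, parallel copies count as different edges.

\mypar{The invariant and its analysis}Every edge $e$ of $H$ either has a \emph{head} $h(e)\in e$ or is \emph{pending}. The \emph{load} $\ell(v)$ is the number of edges with head $v$. The \emph{height} of $e$ is $\ell(h(e))$ if $e$ has a head, and $D+1$ if $e$ is pending. Call the assignment \emph{balanced} if all loads are at most $D$ and
\begin{equation}\label{eq:balance}
\height(e)\le\ell(u)+1\qquad\text{for every edge $e$ and every }u\in e .
\end{equation}

Let $L:=\max_v\ell(v)$ and $S_a:=\{v:\ell(v)\ge a\}$. Let $j$ be the largest integer in $[0,L]$ with $|S_j|\ge(1-\eps)|S_{j-1}|$. It exists because $S_0=S_{-1}=V$. The structure outputs $L$ and $U:=S_{j-1}$.

\begin{lemma}\label{lem:levels}
If the assignment is balanced, then $L$ and $U$ satisfy \eqref{eq:capped}.
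\end{lemma}
\begin{proof}
The first inequality is clear if $L=D$. If $L<D$, then \eqref{eq:balance} rules out pending edges. Every edge contained in a set $W$ then has its head in $W$, so there are at most $L|W|$ such edges. Hence $\rho^*(H)\le L$.

For the second inequality, the maximality of $j$ gives
\[
1\le|S_L|\le(1-\eps)^{L-j}|S_j|\le n\exp(-\eps(L-j)),
\]
so $L-j\le\eps^{-1}\ln n\le\eps D$. At least $j|S_j|$ edges have their head in $S_j$, and by \eqref{eq:balance} all of them are contained in $S_{j-1}$. Therefore
\[
\rho_H(U)\ge\frac{j|S_j|}{|S_{j-1}|}\ge(1-\eps)j\ge j-\eps D\ge L-2\eps D.\qedhere
\]
\end{proof}

\mypar{Maintaining the invariant}We store each $\ell(v)$ as a counter that changes only where stated below, and we compute heights from the counters. To insert $e$, call \textsc{Place}$(e)$. To delete $e$, remove it; if it had a head $v$, call \textsc{Refill}$(v)$.

\begin{center}
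\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Place}$(e)$
\begin{enumerate}
\item Choose $v\in e$ with the smallest $\ell(v)$. If $\ell(v)=D$, make $e$ pending and stop. Otherwise set $h(e):=v$.
\item If some edge $f$ with head $v$ contains a vertex $u$ with $\ell(u)<\ell(v)$, remove $f$ and call \textsc{Place}$(f)$. Otherwise increase $\ell(v)$ by one.
\end{enumerate}
\medskip
\textsc{Refill}$(v)$
\begin{enumerate}
\item If no edge containing $v$ has height $\ell(v)+1$, decrease $\ell(v)$ by one and stop.
\item Otherwise choose such an edge $f$ and set $h(f):=v$. If $f$ was pending, stop. If its previous head was $u$, call \textsc{Refill}$(u)$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:repair}
After each update, the counters equal the loads and the assignment is balanced. An update makes at most $D+1$ calls and changes at most one counter.
\end{lemma}
\begin{proof}
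We show that two properties hold at the start of every call. First, \eqref{eq:balance} holds for all edges currently in the structure. Second, every counter lies in $[0,D]$ and equals the true load, except that in \textsc{Refill}$(v)$ the counter $\ell(v)$ is one too large. Both hold at the first call of an update, by induction on the updates.

Consider \textsc{Place}$(e)$. If $e$ becomes pending, all its vertices have load $D$. Otherwise its height is the smallest counter in $e$. In both cases $e$ satisfies \eqref{eq:balance}. If an edge $f$ is removed, then $v$ has gained one edge and lost one, so both properties hold for the next call. That call chooses a vertex with a strictly smaller counter. If there is no such $f$, then $v$ has the smallest counter in every edge with head $v$. These edges therefore satisfy \eqref{eq:balance} after the increment, and no other height changes. The increment makes $\ell(v)$ correct and leaves it at most $D$.

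Consider \textsc{Refill}$(v)$. If it stops in step~1, then by \eqref{eq:balance} every edge containing $v$ had height at most $\ell(v)$. So the decrement preserves \eqref{eq:balance}, and it makes $\ell(v)$ correct. In step~2, the height of $f$ falls by one, which preserves \eqref{eq:balance}, and $\ell(v)$ becomes correct. If $f$ had a head $u$, then $\ell(u)=\ell(v)+1$ is now one too large, as the next call requires.

A counter changes only at the end of the last call. Over successive calls, the value $\ell(v)\in[0,D]$ strictly decreases in an insertion and strictly increases in a deletion. Hence there are at most $D+1$ calls.
\end{proof}

\mypar{Implementation details}A vertex $v$ has a record while it lies in some edge. The record holds $\ell(v)$, a list of the edges with head $v$, and, for each $a\in\{0,\dots,D+1\}$, a list of the edges of height $a$ that contain $v$. Records are stored in a balanced search tree. Lists are doubly linked, and an edge points to its list entries and to the records of its vertices. Thus an edge whose head or height changes is refiled in $O(r)$ time. For each $a\in\{1,\dots,D\}$, we also keep a list of the vertices of load $a$, together with its length.

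\begin{proof}[Proof of Theorem~\ref{thm:capped}]
Lemmas~\ref{lem:levels} and~\ref{lem:repair} give \eqref{eq:capped}. An empty instance consists of an empty tree and $D$ empty lists, so it is created in $O(D)$ time.

In an update, finding, creating or discarding the records of at most $r$ vertices takes $O(r(\log n+D))$ time. A call of \textsc{Place} scans at most $D$ edges in $O(rD)$ time. A call of \textsc{Refill} takes the first entry of one list and refiles it in $O(r)$ time. The single counter change refiles at most $D$ edges, and $L$ is then recomputed in $O(D)$ time. With at most $D+1$ calls, the total is $O(rD^2)$.

To report $U$, find $j$ by trying $L,L-1,\dots$ in turn. The sizes $|S_a|$ are running sums of list lengths, with $|S_a|=n$ for $a\le0$. Each unsuccessful trial strictly enlarges the level set, so there are at most $|U|$ trials. Then output the vertex lists for loads $j-1,\dots,L$, or all of $V$ if $j\le1$. This takes $O(|U|)$ time.
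\end{proof}

\section{Conclusions}

The theorem of Bera et al.\ follows from one rounding formula and a slack-one orientation with logarithmic loads. The resulting update time is smaller by a factor of $\delta^{-1}\log^2m$ and holds with certainty. Randomness is used only in Lemma~\ref{lem:round}(ii), which, like the original reduction, needs the updates to be independent of the random choices. It would be interesting to find an equally simple algorithm for weighted hypergraphs that withstands an adaptive adversary.

\end{document}
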